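\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\F}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Non-closed Riemannian foliations]{Non-closed Riemannian foliations
on rationally contractible manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Riemannian foliations with non-closed leaves on complete,
simply connected, rationally contractible manifolds, answering a question
of Florit, Goertsches, Lytchak and T\"oben. Such foliations exist exactly
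in codimension at least six. We also determine the Serre classes of
torsion homology groups which force all Riemannian foliations to be
closed, and those which force them to be simple.
\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Ghys \cite{Gh}, a Riemannian foliation of a compact simply
connected rational homology sphere has compact leaves, unless the leaves
are one-dimensional. Finer results are now known for spheres and
projective spaces (\cite{LW}, \cite{RSW}). The non-compact counterpart of
Ghys' theorem is due to Florit, Goertsches, Lytchak and T\"oben. It
concerns \emph{rationally contractible} spaces, that is, spaces whose
homotopy groups are torsion. According to \cite[Theorem 1.1]{FGLT}, a
Riemannian foliation on a complete, simply connected, rationally
contractible manifold has a closed rationally contractible leaf. If some
closed leaf has finitely generated fundamental group, then the foliation
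is \emph{closed}, meaning that all leaves are, and the leaf space is
rationally contractible.

Question 1.5 of \cite{FGLT} asks whether the assumption on the fundamental
group can be dropped. This is confirmed there in codimension at most $2$,
for leaves of dimension at most $3$, and when the space of leaf closures
is compact. We show that the answer is negative in general. We write
$\Z/p^\infty=\Z[1/p]/\Z$.

\begin{thm}\label{counter}
For every prime $p$ and every $k\geq 6$ there is a non-closed Riemannian
foliation of codimension $k$ on a complete, simply connected, rationally
contractible manifold $M$. One can arrange that the only non-zero reduced
homology group of $M$ is $H_5(M)=\Z/p^\infty$.
\end{thm}

Neither the codimension nor the unbounded torsion is an accident of the
construction. Recall that a foliation is \emph{simple} if its leaves are
the fibers of a Riemannian submersion. The next theorem makes no
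assumption on the topology of the leaves.

\begin{thm}\label{positive}
Let $\F$ be a Riemannian foliation on a complete, simply connected,
rationally contractible manifold $M$. Denote by $H_{(p)}$ the $p$-primary
component of the torsion group $H=\bigoplus_{j>0}H_j(M)$.
\begin{enumerate}
\item If $\F$ has codimension at most $5$, then $\F$ is closed.
\item If every $H_{(p)}$ has finite exponent, and all but finitely many of
them are finite, then $\F$ is closed.
\item If every $H_{(p)}$ is finite, then $\F$ is simple.
\end{enumerate}
In each case all leaves and the quotient $M/\F$ are rationally
contractible.
\end{thm}

Part (2) applies whenever $H$ has finite exponent, and part (3) whenever
$H$ is finitely generated. Part (1) is optimal by Theorem \ref{counter}.
The other two parts are optimal among conditions on $H$ that are
preserved by subgroups, quotients and extensions, in other words, among
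\emph{Serre classes}:

\begin{thm}\label{serre}
Let $\mathcal C$ be a Serre class of torsion abelian groups. Consider the
Riemannian foliations on complete simply connected manifolds whose reduced
homology groups lie in $\mathcal C$. All of them are closed if and only if
every $H\in\mathcal C$ satisfies the hypothesis of Theorem
\ref{positive}(2). All of them are simple if and only if every
$H\in\mathcal C$ satisfies the hypothesis of Theorem \ref{positive}(3).
\end{thm}

The proof in \cite{FGLT} computes the rational cohomology of a Borel
construction attached to $\F$. Closedness, however, is a question of
denominators, and these are seen by $p$-adic cohomology. If $H_{(p)}$ has
finite exponent, the $p$-adic cohomology ring is polynomial, and unique
factorization applied to Thom classes bounds the denominators. This part
is inspired by the theory of $p$-compact groups \cite{DW}; for related
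restrictions on isotropy groups of orbifolds see \cite{Ly}, \cite{LW} and
\cite{LR}. For Theorem \ref{counter} we start instead from a space whose
$p$-adic cohomology is the ring $\Q_p[x^2,x^3]$ of a cusp. The generic
leaves are $p$-primary versions of Dwyer's torsionification of $S^3$
\cite[Example 1.4]{FGLT}.

The leaves of our examples have large dimension, and we only know the
lower bound $5$ (Remark \ref{four}) in the following problem.

\begin{quest}
What is the smallest leaf dimension of a non-closed Riemannian foliation
on a complete, simply connected, rationally contractible manifold?
\end{quest}

Section \ref{secgeneral} collects what we need from \cite{FGLT} and turns
closedness into the finiteness of an abelian group. In Section
\ref{secmain} we construct the examples. Theorems \ref{positive} and
\ref{serre} are proved in Section \ref{secfinite}. The purely topological
tools are postponed: Appendix \ref{apploop} contains a $p$-adic version of
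Hopf's theorem on loop spaces, and Appendix \ref{appsmooth} shows how to
replace fibrations by smooth bundles with complete metrics.

Homology has integer coefficients unless stated otherwise, and $\Z_p$
denotes the $p$-adic integers. Spaces have the homotopy type of CW
complexes, maps are replaced by fibrations when necessary, and $E|_X$
denotes the pull-back of a fibration $E$ to a space $X$.

\section{General structure of the Borel construction}\label{secgeneral}
In this section $M$ is complete, simply connected and rationally
contractible, and $\F$ is a Riemannian foliation of codimension $k$.

\subsection{Molino's construction}
Let $G=SO(k)$, and let $\hat M\to M$ be the bundle of oriented orthonormal
frames normal to $\F$, with the lifted foliation $\hat\F$. The leaf
closures of $\hat\F$ are the fibers $N_w\cong N$ of a $G$-equivariant
fiber bundle $\hat M\to W$, and $W/G$ is the space of leaf closures of
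$\F$ (see \cite{Mo}). Let $q$ be the codimension of $\hat\F$ in $N$, so
that $\F$ is closed if and only if $q=0$. We write $X_G=X\times_GEG$ and
$Y=W_G$.

\begin{prop}[{\cite[Sections 2 and 3]{FGLT}}]\label{known}
With these notations:
\begin{enumerate}
\item There is a fibration $N\to\hat M_G\to Y$ with $\hat M_G\simeq M$.
The space $Y$ is simply connected, and there is a homomorphism
$\pi_1(N)\to\R^q$ with dense image.
\item The stabilizer $G_w$ acts freely on $N_w$. Its identity component
$G_w^0$ is a central torus of $G_w$, and the orbit map
$\pi_1(G_w^0)\to\pi_1(N_w)$ is injective.
\item $H^*(Y;\Q)$ is a polynomial ring on $q$ generators of degree $2$.
\item We have $\dim G_w\leq q$, with equality if and only if $N_w$
projects to a closed leaf. Equality holds at some point $w_0$.
\end{enumerate}
\end{prop}

Put $T=G_{w_0}^0$ and $\Lambda=H_2(Y)/\mathrm{torsion}$. Since $\pi_2(M)$
is torsion, $\Lambda\cong\pi_1(N)/\mathrm{torsion}$. The orbit map in (2)
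factors as
$$\pi_1(G_w^0)=\pi_2(BG_w^0)\to\pi_2(Y)\to\pi_1(N_w).$$
Hence $H_2(BT)$ embeds in $\Lambda$ as a subgroup $\Lambda_0$. Both groups
have rank $q$, so $A=\Lambda/\Lambda_0$ is a subgroup of $(\Q/\Z)^q$.

\begin{lem}\label{criterion}
If $A$ is finite, or equivalently if $\Lambda$ is finitely generated, then
$\F$ is closed, and the leaves and $M/\F$ are rationally contractible.
\end{lem}

\begin{proof}
The group $\Lambda\cong\Z^q$ has dense image in $\R^q$, which forces
$q=0$. Then $Y$ and $N$ are rationally contractible, and so are the leaves
$N_w/G_w$. As the stabilizers are finite and $G$ is connected, the map
$Y\to W/G=M/\F$ is an isomorphism on rational homology and is onto on
$\pi_1$.
\end{proof}

\subsection{Slices and Thom classes}
Let $\nu_w$ be the slice representation of $G_w$. It has dimension
$k-q+\dim G_w$. Since $Y$ is simply connected, $G_w$ preserves the
orientation of $T_wW$. It also preserves that of
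$\mathfrak g/\mathfrak g_w$, hence that of $\nu_w$.

If $N_w$ projects to a closed leaf, then $\nu_w$ is the normal space of
this leaf, and each frame in $N_w$ identifies it with $\R^k$. The
identification is constant along the leaves of $\hat\F$, hence on $N_w$.
Thus $\nu_w$ is the standard representation of $G_w\subset SO(k)$. In
particular, the weights of $T$ on $\nu_{w_0}$ span $H^2(BT;\Q)$.

By the factorization above, the maps
$$\iota_w:\mathfrak g_w=H_2(BG_w^0;\R)\to H_2(Y;\R)$$
are injective. For $\xi\in\mathfrak t$, let $W(\xi)$ be the component
through $w_0$ of the set of all $w$ such that
$\iota_{w_0}(\xi)=\iota_w(\xi_w)$ for some $\xi_w\in\mathfrak g_w$.

\begin{lem}\label{zeros}
The set $W(\xi)$ is a closed invariant submanifold. Its normal bundle is a
sum of complex $G$-vector bundles, whose fibers at $w_0$ are the
eigenspaces of $\xi^2$ on $\R^k$ with non-zero eigenvalue.
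\end{lem}

\begin{proof}
Naturality and homotopy invariance give
$\iota_{gw}\circ\mathrm{Ad}_g=\iota_w$, and
$\iota_v=\iota_w|_{\mathfrak g_v}$ for $v$ in the slice at $w$. So a tube
$G\times_{G_w}\nu_w$ misses our set if $\xi_w$ does not exist, and
otherwise meets it in $G\times_{G_w}\ker\xi_w$. Therefore $W(\xi)$ is a
closed submanifold, and the elements $\xi_w$ define an equivariant
skew-symmetric automorphism of its normal bundle with constant
eigenvalues. On each eigenbundle of its square, this automorphism is a
multiple of a complex structure.
\end{proof}

Let $i:W(\xi)_G\to Y$ be the inclusion and $e$ the Euler class of its
normal bundle. The Gysin map $i_!$ satisfies, over any coefficient ring,
\begin{equation}\label{gysin}
i^*i_!(a)=ae,\qquad i_!(a)\,i_!(b)=i_!(abe).
\end{equation}
In particular, the Thom class $i_!(1)$ restricts on $BT$ to a product of
non-zero weights.

\section{The main construction}\label{secmain}
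We now reverse Molino's construction: we choose $W$ first, then a
fibration over $W_G$, and finally the foliation. In this section
$G=SU(2)$, the subgroup $T\cong\R/\Z$ is the diagonal circle, $\Lambda$ is
any group with $\Z\subset\Lambda\subset\Q$, and $A=\Lambda/\Z\subset T$.

\subsection{The base}
Choose positive integers $a_i$ such that the numbers
$(a_1\cdots a_i)^{-1}$ generate $\Lambda$. Attach a locally finite
sequence of trivial $2$-handles to the upper boundary of
$S^2\times\R^2\times[0,1]$, that is, form boundary sums with copies of
$S^2\times D^3$. The new upper boundary contains disjoint $2$-spheres
$\sigma_0=S^2\times\{\mathrm{pt}\},\sigma_1,\sigma_2,\dots$ with trivial
normal bundles, where $\sigma_i$ comes from the $i$-th handle. For each
$i\geq1$, join a parallel copy of $\sigma_{i-1}$ by tubes to $a_i$
reversed parallel copies of $\sigma_i$. We take the tubes disjoint and
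locally finite. Attach $3$-handles along the resulting spheres, and delete
the upper boundary.

The result is a simply connected $5$-manifold $B$ with
$\partial B=S^2\times\R^2$. Its only non-zero reduced homology group is
$H_2(B)=\Lambda$, and $H_2(\partial B)\to H_2(B)$ is the inclusion
$\Z\subset\Lambda$.

Let $T$ act on $V=D^4\times\R^2$ by scalar multiplication on
$D^4\subset\mathbb C^2$, and put $W_0=G\times_TV$. Then $\partial W_0$ is
a principal $G$-bundle over $\partial V/T=\partial B$, which is trivial
since $G$ is simply connected. We obtain a simply connected
$8$-dimensional $G$-manifold and its Borel construction
$$W=W_0\cup(G\times B),\qquad Y=W_G\simeq BT\cup_{S^2}B.$$
Here $S^2\to BT$ is the inclusion
$\mathbb CP^1\subset\mathbb CP^\infty$. Thus
$\pi_2(W)=\pi_2(Y)=\Lambda$, and $H_*(Y,BT)$ is the group $A$ in degree
$2$. Moreover, $W_0\simeq S^2$, and $H_*(W,W_0)$ is $A$ in degrees $2$ and
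$5$. So the reduced homology of $W$ consists of
\begin{equation}\label{homW}
H_2(W)=\Lambda,\qquad H_5(W)=A.
\end{equation}

Let $\cY$ be the $2$-connected cover of $Y$, that is, the fiber of
$Y\to K(\Lambda,2)$. Its homotopy groups are countable torsion groups,
involving only primes that occur in $A$. The restriction of $\cY\to Y$ to
$BT$ is $BA\to BT$. This gives a map $BC\to\cY$ for each subgroup
$C\subset A$.

Finally, let $\cS\to\cY$ be the pull-back of the principal $G$-bundle
$W\times EG\to Y$. The space $\cS$ is the $2$-connected cover of $W$, so
it fibers over $W$ with fiber $K(\Lambda,1)$. For finite $C\subset A$ we
have $\cS|_{BC}\simeq G/C$.

\subsection{From fibrations to foliations}

\begin{prop}\label{realize}
Let $E\to\cY$ be a fibration, where $E$ is simply connected and has
countable torsion homotopy groups. Assume that there is a number $d$ with
\begin{equation}\label{dim}
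H_j(E|_{BC};\Fp)=0\quad\text{for all }j>d,
\end{equation}
for every prime $p$ and every finite $p$-subgroup $C\subset A$, including
the trivial one. Then $E$ is homotopy equivalent to a complete Riemannian
manifold $M$ with a Riemannian foliation $\F$ of codimension $6$, which is
not simple if $A\neq0$ and not closed if $A$ is infinite.
\end{prop}

\begin{proof}
\emph{The manifold.}
The fiber of $E\to\cY$ is simply connected. Hence $E|_{BA}$ has
fundamental group $A$ and countable torsion homotopy groups, and the
spaces $E|_{BC}$ are its coverings. By Lemma \ref{wall}, it is homotopy
equivalent to an open subset $L$ of a Euclidean space. Let $N\to L$ be the
principal $T$-bundle classified by $L\to BA\to BT$, and put
$P_0=G\times_T(V\times N)$.

Regard $E$ as a fibration over $Y$. Its restriction to $BT$ is $E|_{BA}$,
which is fiber homotopy equivalent to $N_T\to BT$. In other words, the
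restriction of $E$ to $(W_0)_G$ is equivalent to $(P_0)_G$. Over
$\partial W_0=G\times\partial B$, the bundle $P_0$ is $G\times Z_0$, where
$$Z_0=(\partial V\times N)/T\to\partial B.$$
Since $N$ has a $T$-invariant framing, the vertical tangent bundle of
$Z_0$ is trivial. We apply Proposition \ref{extend}. After replacing $N$
by $N\times\R^n$, it extends $Z_0$ to a smooth bundle $Z\to B$, and the
given equivalence to an equivalence $Z\to E|_B$.

Thus $P=P_0\cup(G\times Z)$ is a free $G$-manifold, the projection
$\rho:P\to W$ is an equivariant bundle with fibers $N_w\cong N$, and $P_G$
is equivalent to $E$ over $Y$. We set
$$M=(P\times\R)/G\simeq E,$$
with the trivial action on $\R$. Since $\pi_2(E)$ is torsion and
$\pi_1(E)=0$, we have $\pi_1(N)\cong\pi_2(Y)=\Lambda$.

\emph{The foliation.}
We use a closed $2$-form with prescribed periods, in the spirit of
\cite{AM}. Represent a non-zero class of $H^2(Y;\R)=\R$ in the Cartan
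model by $\Omega+\mu$, where $\Omega$ is a closed invariant $2$-form on
$W$ and $\mu:W\to\mathfrak g^*$. The class restricts non-trivially to
every orbit of type $G/T$, and all other orbits are free. Therefore
$\mu_w(\xi)\neq0$ for $0\neq\xi\in\mathfrak g_w$. As $H^2(P_G;\R)=0$,
there is an invariant $1$-form $\alpha$ on $P$ with
$$d\alpha=\rho^*\Omega,\qquad\alpha(\xi_P)=-\mu(\xi)\circ\rho
\quad(\xi\in\mathfrak g).$$
On $P\times\R$ put $\omega=\alpha+dt$. Since $d\omega=\rho^*\Omega$, the
distribution $\ker d\rho\cap\ker\omega$ is tangent to a $G$-invariant
foliation $\hat\F$ of codimension $9$, for which $\omega$ is basic.

By Lemma \ref{complete} there are complete invariant metrics $g_P$ and
$g_W$ making $\rho$ a Riemannian submersion. Give $P\times\R$ the metric
$g_P+\omega^2$. A curve of finite length stays over a compact subset of
$P$, where $\alpha$ is bounded, so $t$ is bounded along it. Hence this
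metric is complete. On the normal bundle of $\hat\F$ it induces the basic
tensor $\rho^*g_W+\omega^2$, so $\hat\F$ is Riemannian.

No action field with $\xi\neq0$ is anywhere tangent to $\hat\F$, because
$\omega(\xi_P)\neq0$ wherever $d\rho(\xi_P)=0$. Thus $\mathfrak g$ acts on
the local leaf spaces of $\hat\F$ by pointwise independent Killing fields,
and its orbits there form a Riemannian foliation. It follows that the
$G$-saturations of the leaves of $\hat\F$ form a Riemannian foliation of
codimension $6$. It descends to a Riemannian foliation $\F$ for the
complete quotient metric on $M$.

\emph{The leaves.}
The form $\alpha$ is closed on each $N_w$. By Stokes' theorem its group of
periods does not depend on $w$. If $G_w=T$, the period along a $T$-orbit
is non-zero. Hence the period homomorphism
$\pi_1(N_w)\cong\Lambda\to\R$ is injective, with image $c\Lambda$ for some
$c\neq0$. A leaf of $\hat\F$ in $N_w\times\R$ is therefore a universal
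covering of $N_w$, and it meets each line $\{y\}\times\R$ in a coset of
$c\Lambda$.

If $G_w$ is trivial, $N_w\times\R$ embeds in $M$, and these simply
connected leaves are leaves of $\F$. They are not closed if $A$ is
infinite, for then $c\Lambda$ is dense in $\R$. If $G_w=T$, then
$(N_w\times\R)/T$ is a single leaf of $\F$, with fundamental group $A$.
The fibers of a Riemannian submersion with complete total space are
diffeomorphic, so $\F$ is not simple if $A\neq0$.
\end{proof}

\subsection{Unbounded torsion:} {\it Proof of Theorem \ref{counter}.}
Take $\Lambda=\Z[1/p]$, so that $A=\Z/p^\infty$. Let $E$ be the homotopy
fiber of the localization $\cS\to\cS[1/p]$, mapped to $\cY$ through $\cS$.
Since $\cS$ is $2$-connected, $E$ is simply connected. Its homotopy groups
are countable $p$-groups.

The fiber $\Omega(\cS[1/p])$ of $E\to\cS$ is $\Fp$-acyclic. Hence
$E|_{BC}$ has the $\Fp$-homology of $G/C$ for every finite $C\subset A$.
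At a prime $\ell\neq p$ only the trivial group $C$ occurs in \eqref{dim}.
The fiber of $E\to\cY$ is simply connected with $p$-primary homotopy
groups, so it is $\mathbb F_\ell$-acyclic. Thus \eqref{dim} holds with
$d=3$, and Proposition \ref{realize} gives a non-closed foliation of
codimension $6$ on a manifold $M\simeq E$.

The space $K(\Lambda,1)$ is $\Fp$-acyclic as well. So $E$, $\cS$ and $W$
have the same $\Fp$-homology, which by \eqref{homW} is that of $S^6$. The
reduced homology groups of $E$ are $p$-groups. By the universal
coefficient theorem they vanish except for $H_5(E)$, which is divisible
and has exactly one subgroup of order $p$. Hence $H_5(E)=\Z/p^\infty$. For
$k>6$, multiply by $\R^{k-6}$, foliated by points. \qed

\subsection{Bounded torsion of infinite rank}
Let $\Fp^{(\infty)}$ be the direct sum of countably infinitely many copies
of $\Z/p$.

\begin{prop}\label{swindle}
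Let $\Sigma$ be a non-empty set of primes, and let $\mathcal C$ be a Serre
class containing $\bigoplus_{p\in\Sigma}\Fp^{(\infty)}$. There is a
non-simple Riemannian foliation on a complete simply connected manifold
with reduced homology in $\mathcal C$. If $\Sigma$ is infinite, it can be
chosen non-closed.
\end{prop}

\begin{proof}
First let $\Lambda=\frac1p\Z$. Then $H^*(Y)\subset H^*(BT)=\Z[x]$ is
spanned by $1,px,x^2,x^3,\dots$, and $\cY$ is the circle bundle with Euler
class $px$. By the Gysin sequence, $p^2$ kills the reduced cohomology and
homology of $\cY$. The space $\cS$ is a circle bundle over $W$, so it has
homotopy dimension at most $9$. By \eqref{homW} it has the homotopy type
of a finite complex.

The inclusion $G\to\cS$ of a fiber becomes an equivalence after inverting
$p$. The resulting map from $\cS$ to the telescope $G[1/p]$ factors
through a finite stage. Hence there is a map $\phi:\cS\to G$ of degree
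$p^c$ on the fibers, for some $c$. For large $p$ we may take $c=2$.
Indeed, $p^2$ times the generator of $H^3(G)$ extends to $\cS$ by the
Gysin sequence. The further obstructions lie in the groups
$H^{j+1}(\cS,G;\pi_j(S^3))$, $4\leq j\leq8$, which vanish for large $p$.
So $c$ can be bounded independently of $p$.

The map $f(s)=s\cdot\phi(s)$ of $\cS$ covers the identity of $\cY$ and has
degree $1+p^c$ on the fibers. Let $\cS'$ be the fiberwise join of three
copies of $\cS$, an $S^{11}$-bundle over $\cY$, and put
$f'=f*\mathrm{id}*\mathrm{id}$. Let $R$ and $R'$ be the mapping tori of
$f$ and $f'$. Their fibers over $\cY$ have fundamental group $\Z$, and
their only homology above degree $1$ is $\Z/p^c$, in degree $3$ and $11$
respectively.

The inclusion $i:R\to R'$ is an isomorphism on $\pi_1$ of the fibers.
Since $R$ has homotopy dimension at most $10$, there is also a map
$g:R\to\cS'\subset R'$ over $\cY$, and it is trivial on $\pi_1$ of the
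fibers. Let $E_p\to\cY$ be the union of the mapping cylinders in
$$R'\xleftarrow{\ i\ }R\xrightarrow{\ g\ }R'\xleftarrow{\ i\ }R
\xrightarrow{\ g\ }R'\xleftarrow{\ i\ }\cdots.$$
Homotopy colimits over a fixed base commute with homotopy pull-backs, so
the fiber of $E_p$ is assembled in the same way. By the theorems of van
Kampen and Mayer--Vietoris, this fiber is simply connected and its reduced
homology is killed by $p^c$. Hence $E_p$ is simply connected, and
$\tilde H_j(E_p)$ is countable and killed by $p^{e_j}$, with $e_j$
independent of $p$. Likewise, for $C\subset\Z/p$, the space $E_p|_{BC}$ is
assembled from $S^3/C$ and $S^{11}/C$ and has homotopy dimension at most
$12$.

Now write $Y_p$ and $\cY_p$ for the spaces just used, and let $Y$ and
$\cY$ belong to $\Lambda=\sum_{p\in\Sigma}\frac1p\Z$. Then
$A=\bigoplus_{p\in\Sigma}\Z/p$. The inclusion
$\frac1p\Z\subset\Lambda$ is realized by a map $Y_p\to Y$ under $BT$,
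which is a $p$-local equivalence. It lifts to a $p$-local equivalence
$\cY_p\to\cY$ compatible with $B(\Z/p)\to BA$. Consider
$$E=\bigvee_{p\in\Sigma}E_p\to\cY.$$
For $p\in\Sigma$ the inclusion $E_p\to E$ is also a $p$-local equivalence.
So is the induced map of fibers, and therefore $E_p|_{BC}\to E|_{BC}$ is
an isomorphism on $\Fp$-homology. For $p\notin\Sigma$ the fiber of
$E\to\cY$ is $\Fp$-acyclic. Thus Proposition \ref{realize} applies with
$d=12$. Finally, $\tilde H_j(E)$ has a filtration of length $e_j$ whose
quotients embed in $\bigoplus_{p\in\Sigma}\Fp^{(\infty)}$, so it lies in
$\mathcal C$.
\end{proof}

\section{Finiteness conditions}\label{secfinite}
We return to the notations of Section \ref{secgeneral}. For a fixed prime
$p$ we write $h^*(X)=H^*(X;\Z_p)\otimes\Q$, and $X^\wedge$ for the
$p$-completion of $X$ (see Appendix \ref{apploop}).

\subsection{Finite exponent}

\begin{prop}\label{exponent}
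If $H_{(p)}$ has finite exponent, then $h^*(Y)$ is a polynomial ring, the
restriction $h^*(Y)\to h^*(BT)$ is onto, and $A_{(p)}$ is finite.
\end{prop}

\begin{proof}
The fiber of $\Omega Y\to N$ is $\Omega M$, which is negligible in the
sense of Appendix \ref{apploop}. Hence $H^j(\Omega Y;\Z_p)$ has finite
exponent for each $j>\dim N$. By Proposition \ref{hopf}, $h^*(Y)$ is a
polynomial ring over $\Q_p$.

Choose a generic $\xi\in\mathfrak t$. At $w_0$, the summands in Lemma
\ref{zeros} are then the weight spaces of $T$ with non-zero weight. Let
$c$ be the first Chern class of one summand, and put
$\tau_j=i_!(c^j)\in h^*(Y)$. The class $\tau_0$ is non-zero, since its
restriction to $BT$ is. By \eqref{gysin},
$$\tau_1^{\,j}=i_!(c^je^{j-1})=\tau_0^{\,j-1}\tau_j\qquad(j\geq1).$$
Thus $\tau_0^{j-1}$ divides $\tau_1^j$ for all $j$. Unique factorization
gives $\tau_1=y\tau_0$ for some $y\in h^2(Y)$. Restricting to $BT$ and
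cancelling the Euler class, we find $y|_{BT}=c|_{BT}$, which is a non-zero
multiple of the weight of our summand. The weights span $h^2(BT)$, so the
restriction is onto.

In degree $2$ this says that the cokernel of
$\Hom(\Lambda,\Z_p)\to\Hom(\Lambda_0,\Z_p)$ is killed by some $p^a$.
Suppose that $\lambda\in\Lambda$ and $p^n\lambda=\lambda_0\in\Lambda_0$.
For every $\phi:\Lambda_0\to\Z$ the map $p^a\phi$ extends to
$\Lambda\to\Z_p$, so $p^n$ divides $p^a\phi(\lambda_0)$. Hence
$p^a\lambda_0\in p^n\Lambda_0$, that is, $p^a\lambda\in\Lambda_0$. So
$p^a$ kills $A_{(p)}\subset(\Q/\Z)^q$, and $A_{(p)}$ is finite.
\end{proof}

\subsection{Finite primary components}

\begin{prop}\label{finite}
If $H_{(p)}$ is finite, then $A_{(p)}=0$. If moreover $q=0$, then no
stabilizer $G_w$ contains an element of order $p$.
\end{prop}

\begin{proof}
The space $M^\wedge$ has finite homotopy groups. By Lemma \ref{type}, the
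homotopy groups of $Y^\wedge$ are finitely generated over $\Z_p$. So the
$\Fp$-homology of $Y$ is finite in each degree, and that of the manifold
$W$ is finite.

We first show that $h^*(Y)$ has at most $q$ generators. Let $T'$ be a
maximal torus of $G$, and let $K_w$ be the closure of the $p$-primary
torsion subgroup of $T'_w$. Its index in $T'_w$ is finite and prime to
$p$. Only finitely many groups $K_w$ occur. As in \cite{Ma}, this holds
for every $T'$-manifold with finite $\Fp$-homology, by induction on the
dimension. Indeed, we may assume that the manifold is connected. Let $K$
be the kernel of the action. The torus $T'/K$ has finitely many subgroups
of order $p$. Their fixed point sets have smaller dimension and, by Smith
theory \cite[Chapter III]{Br}, finite $\Fp$-homology. At all other points
$K_w$ is the closure of the $p$-primary torsion of $K$.

Let $I\subset H^*(BT';\Z_p)$ be the ideal of classes that vanish on all
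$BK_w$. By transfer they vanish on all $BT'_w$. Filtering $W$ by the
skeleta of an equivariant CW structure, we see that $I^{\dim W+1}$
annihilates $H^*(W_{T'};\Z_p)$. This module is finitely generated over
$H^*(BT';\Z_p)$, by the spectral sequence of $W_{T'}\to BT'$. The ring
$h^*(BT')/(I\otimes\Q)$ embeds in the product of the finitely many rings
$h^*(BK_w)$, which are polynomial in at most $q$ variables. Hence
$$\sum_{j\leq n}\dim h^j(W_{T'})=O(n^q).$$
Since $\chi(G/T')\neq0$, the transfer shows that $h^*(Y)$ injects into
$h^*(W_{T'})$. So $h^*(Y)$ has at most $q$ generators, and the surjection
$h^*(Y)\to h^*(BT)$ of Proposition \ref{exponent} is an isomorphism.

By Proposition \ref{hopf}, $\pi_j(Y^\wedge)$ is now finite for $j\neq2$.
The isomorphism on $h^2$ shows that
$\pi_2(BT^\wedge)\to\pi_2(Y^\wedge)$ has finite kernel and cokernel. Take
$N=N_{w_0}$. The manifold $N/T\simeq\hat M_G|_{BT}$ is a homotopy
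pull-back of simply connected spaces, hence nilpotent. The completions of
the fibrations $N\to\hat M_G\to Y$ and $N\to N/T\to BT$ show that
$(N/T)^\wedge$ has finite homotopy groups. The same holds for any
connected regular $p$-fold covering of $N/T$.

Let $X$ be $N/T$ or such a covering. The reduced homology groups of
$X^\wedge$ are finite $p$-groups. They vanish in high degrees, because
$H_*(X^\wedge;\Fp)=H_*(X;\Fp)$ does. So the $\Fp$-homology of the manifold
$X$ is finite and has Euler characteristic $1$. A free action of $\Z/p$ on
$X$ would make this number divisible by $p$, by Floyd's formula
\cite[Chapter III]{Br}. Hence there is no such action.

If the finite group $A_{(p)}$ were non-zero, then
$\pi_1(N/T)=\pi_1(N)/\pi_1(T)$ would map through $A$ onto $\Z/p$, and the
deck transformations would give such an action. If $q=0$, an element of
order $p$ in $G_w$ would give one on $N_w\cong N=N/T$.
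\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}(2) and (3)]
In both cases $A$ is finite by Propositions \ref{exponent} and
\ref{finite}, so Lemma \ref{criterion} applies and $q=0$. In case (3),
Proposition \ref{finite} shows in addition that $G$ acts freely on $W$.
The leaves are then the fibers of the submersion $M\to W/G$.
\end{proof}

\subsection{Serre classes:} {\it Proof of Theorem \ref{serre}.}
The conditions are sufficient by Theorem \ref{positive}. Conversely, let
$H\in\mathcal C$. Suppose that some $H_{(p)}$ has infinite exponent. Then
either its quotient by a basic subgroup is non-zero and divisible, or it
is a sum of cyclic groups of unbounded orders. In both cases it maps onto
$\Z/p^\infty$, and Theorem \ref{counter} provides a non-closed example.

Otherwise, let $\Sigma$ be the set of primes for which $H_{(p)}$ is
infinite. Then $H$ contains $\bigoplus_{p\in\Sigma}\Fp^{(\infty)}$.
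Proposition \ref{swindle} provides a non-simple example if $\Sigma$ is
non-empty, and a non-closed one if $\Sigma$ is infinite. \qed

\subsection{Small codimension}

\begin{lem}\label{torsionfree}
If $Q$ is a simply connected topological $4$-manifold, then $H_2(Q)$ is
torsion-free.
\end{lem}

\begin{proof}
As $H^1(Q;\Fp)=0$, every class in $H^1_c(Q;\Fp)$ is the coboundary of a
locally constant function on the complement of a compact set. This
function lifts to $\Z$. Hence the Bockstein map
$H^1_c(Q;\Fp)\to H^2_c(Q)\cong H_2(Q)$ vanishes for every $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}(1)]
Multiplying by a Euclidean space foliated by points, we may assume $k=5$.
By Lemma \ref{criterion}, it suffices to show that $\Lambda$ is finitely
generated. The $T$-module $\R^5$ is the sum of a trivial module and of
$s\leq2$ planes with non-zero weights $\lambda_j$, and $q\leq s$.

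Suppose that $q=s$, so that the weights are linearly independent. Choose
$\xi_j\in\mathfrak t$ on which only $\lambda_j$ is non-zero. Then
$W(\xi_j)$ has codimension $2$. Its Thom class lies in
$H^2(Y)=\Hom(\Lambda,\Z)$ and restricts to $\pm\lambda_j$ on $\Lambda_0$.
These classes embed $\Lambda$ in $\Z^q$.

There remains the case $q=1$, $s=2$. Let $F\subset W$ be the set of points
with infinite stabilizer. Any point of $F$ can serve as $w_0$. So by Lemma
\ref{zeros} each component of $F$ is a closed submanifold with non-zero
Thom class in $H^*(Y;\Q)$. Thom classes of different components have
product zero, and $H^*(Y;\Q)$ is a domain. Hence $F$ is connected, of
codimension $4$.

Let $D$ be the set of all $w\notin F$ such that $G_w$ fixes no non-zero
vector of $\nu_w$. In any tube, the stabilizers of points off the central
orbit fix the radial direction. So $D$ is a closed, discrete union of
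orbits, of codimension $4$.

We claim that $Q=(W\setminus D)/G$ is a topological $4$-manifold. For
$w\notin D\cup F$ we have $\nu_w/G_w=\R\times\R^3/\Gamma$ with a finite
group $\Gamma\subset SO(3)$, and this is homeomorphic to $\R^4$. For
$w\in F$ we have $\nu_w=\mathbb C^2\oplus\R$. The group $G_w$ centralizes
$G_w^0$ and preserves the orientation. So it acts unitarily on
$\mathbb C^2$ and trivially on $\R$. The quotient $S^3/G_w^0$ is a
$2$-sphere, on which the finite group $G_w/G_w^0$ preserves the
orientation. Thus $S^3/G_w\cong S^2$ and $\nu_w/G_w\cong\R^3\times\R$.
This proves the claim, and shows that $\ell=F/G$ is a connected
$1$-manifold, closed in $Q$.

Removing $D$ or $D\cup F$ from $W$ changes neither $\pi_1$ nor $H_2$ of
the Borel construction. In particular, $Q$ is simply connected. On
$W'=W\setminus(D\cup F)$ all stabilizers are finite, so
\begin{equation}\label{rat}
H_2(Y)\cong H_2(W'_G)\to H_2(Q\setminus\ell)
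\end{equation}
is a rational isomorphism. The space $H_2((W\setminus D)_G;\Q)$ is
generated by the image of $BT$, which projects to a point of $Q$.
Therefore $H_2(Q\setminus\ell)\to H_2(Q)$ vanishes rationally, and by
Lemma \ref{torsionfree} it vanishes. Thus $H_2(Q\setminus\ell)$ is a
quotient of $H_3(Q,Q\setminus\ell)\cong H^1_c(\ell)=\Z$. By \eqref{rat},
$\Lambda$ is cyclic.
\end{proof}

\begin{rem}\label{four}
If the leaves have dimension $4$, then $\F$ is simple. Indeed, let $L$ be
a closed rationally contractible leaf. By Lemma \ref{torsionfree} and
duality, the universal covering of $L$ has torsion-free homology, so it is
contractible. Then the torsion group $\pi_1(L)$ is trivial. A closed
contractible leaf makes $\F$ simple by \cite[Proposition 2.2]{FGLT}.
\end{rem}

\appendix

\section{Loop spaces and $p$-adic cohomology}\label{apploop}
Fix a prime $p$. We use the following properties of the $p$-completion of
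nilpotent spaces (\cite{BK}, \cite{MP}). It does not change cohomology
with coefficients in $\Z/p^e$ or $\Z_p$, and it preserves fibrations of
connected nilpotent spaces. An abelian homotopy group $\pi$ of a
$p$-complete space is a $\Z_p$-module without non-zero $p$-divisible
subgroups. It is finitely generated if $\pi/p\pi$ is finite.

Call a simply connected space or a connected loop space \emph{negligible}
if each of its homotopy groups is torsion, with $p$-component of finite
exponent. By Serre's theory, this is equivalent to the same condition on
the reduced homology groups. Let $F\to X\to X'$ be a fibration. If $F$ is
negligible, the spectral sequence shows that
$H^*(X';\Z_p)\to H^*(X;\Z_p)$ has kernel and cokernel of finite exponent
in each degree. If $X'$ is negligible and acts trivially on the cohomology
of $F$, the same holds for $H^*(X;\Z_p)\to H^*(F;\Z_p)$.

\begin{lem}\label{product}
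Let $f:X\to X'$ be a map from a connected loop space, and $R$ a
commutative ring. Let $a_1,\dots,a_s\in\pi_n(X)$ and
$u_1,\dots,u_s\in H^n(X';R)$ satisfy $u_i(f_*a_j)=\delta_{ij}$. Then
$u_1\cdots u_s$ takes the value $1$ on some homology class. If $n$ is
even, then $u_1^r$ takes the value $r!$ on some homology class, for every
$r$.
\end{lem}

\begin{proof}
Multiplying the $a_j$ gives a map $(S^n)^s\to X\to X'$, which pulls $u_i$
back to the generator of the $i$-th factor. Multiplying $r$ copies of
$a_1$ gives a map which pulls $u_1$ back to the sum of the $r$ generators.
\end{proof}

For loop spaces with finite $\Fp$-cohomology the next statement is
classical, compare \cite{DW}. We need it without finite type assumptions.

\begin{prop}\label{hopf}
Let $Y$ be simply connected, and assume that $H^j(\Omega Y;\Z_p)$ has
finite exponent for each $j>m$. Then $h^*(Y)$ is a polynomial ring over
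$\Q_p$ on finitely many generators of even degree. The number of
generators of degree $j$ is $\dim_{\Q_p}\pi_j(Y^\wedge)\otimes\Q$.
\end{prop}

\begin{proof}
We may assume that $Y$ is $p$-complete. The hypothesis forces $m\geq0$,
and we use induction on $m$. If $Y$ is negligible, there is nothing to
prove. Otherwise let $\pi=\pi_{n+1}(Y)$ be the first homotopy group which
is not of finite exponent. Passing to the $n$-connected cover of $Y$
changes the $\Z_p$-cohomology of $Y$ and of $\Omega Y$ only by groups of
finite exponent. So we may assume that $Y$ is $n$-connected. Then
$H^n(\Omega Y;R)=\Hom(\pi,R)$ for all $R$.

Let $\beta\subset\pi$ be a $p$-basic subgroup \cite[\S32]{Fu}. It is a
direct sum of infinite cyclic groups and cyclic $p$-groups, and
$\beta/p^e\beta=\pi/p^e\pi$ for all $e$. If $p^e\beta=0$, then $p^e\pi$ is
$p$-divisible, hence zero. So $\beta$ is not of finite exponent.

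Suppose that $\beta$ has no infinite cyclic summand, and fix $s$ with
$sn>m$. For every $e$ there are $s$ summands of order at least $p^e$. They
give $a_j\in\pi$ and $u_i:\pi\to\Z/p^e$ with $u_i(a_j)=\delta_{ij}$. By
Lemma \ref{product}, $H^{sn}(\Omega Y;\Z/p^e)$ has an element of order
$p^e$. But the exponent of this group is bounded by the product of the
exponents of $H^{sn}(\Omega Y;\Z_p)$ and $H^{sn+1}(\Omega Y;\Z_p)$. This
is a contradiction for large $e$.

Hence $\beta$ has a summand $\Z a$. The corresponding projections
$\pi\to\Z/p^e$ define a $\Z_p$-linear map $u:\pi\to\Z_p$ with $u(a)=1$. If
$n$ were even, all powers of $u$ would have infinite order by Lemma
\ref{product}. So $n$ is odd.

Let $Y'$ be the fiber of $u:Y\to K(\Z_p,n+1)$. It is simply connected and
$p$-complete. Loop multiplication with $a$ defines a map
$$(S^n)^\wedge\times\Omega Y'\to\Omega Y,$$
which is bijective on $\pi_j$ for $j\leq n$ and onto with finite kernel
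for $j>n$. Its fiber is therefore negligible. By the K\"unneth formula for
$S^n\times\Omega Y'$, the group $H^j(\Omega Y';\Z_p)$ has finite exponent
for each $j>m-n$. By induction, the proposition holds for $Y'$.

Pull the fibration $Y\to K(\Z_p,n+1)$ back to $K(\Z,n+1)$. This does not
change the $\Fp$-homology of the total space, nor therefore its
$\Z_p$-cohomology. The new base has finite type, so we get a spectral
sequence converging to $h^*(Y)$ with $E_2=\Q[u]\otimes h^*(Y')$. It is
concentrated in even degrees and collapses. Thus $h^*(Y)$ is polynomial,
with one more generator than $h^*(Y')$, in degree $n+1$.
\end{proof}

\begin{lem}\label{type}
Let $N\to M\to Y$ be a fibration with $M$ and $Y$ simply connected. Assume
that $M^\wedge$ has finite homotopy groups and that $H^j(N;\Fp)=0$ for
large $j$. Then all $\pi_j(Y^\wedge)$ are finitely generated over $\Z_p$.
\end{lem}

\begin{proof}
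Complete all three spaces. The maps $\pi_j(\Omega Y)\to\pi_j(N)$ have
finite kernels and cokernels. If the claim fails, let $\pi=\pi_n(N)$ be
the first homotopy group of $N$ which is not finitely generated. Then
$\pi/p\pi$ is infinite. Since $M$ is simply connected, $\pi_1(N)$ acts
trivially on all $\pi_j(N)$. So for the Postnikov section $N'$ of $N$
below degree $n$ we have an exact sequence
$$H_{n+1}(N';\Fp)\to\pi/p\pi\to H_n(N;\Fp),$$
whose first term is finite. Hence $\pi_n(\Omega Y)$ has infinite image in
$H_n(N;\Fp)$. Lemma \ref{product}, applied to $\Omega Y\to N$, gives
$H^{sn}(N;\Fp)\neq0$ for all $s$, a contradiction.
\end{proof}

\section{Fibrations and smooth bundles}\label{appsmooth}

\begin{lem}\label{wall}
Let $X$ be a connected space with countable torsion homotopy groups and
abelian fundamental group $A$. For $C\subset A$ let $X_C$ be the
corresponding covering. Assume that $H_j(X_C;\Fp)=0$ for all $j>d$, all
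primes $p$ and all finite $p$-subgroups $C$. Then $X$ is homotopy
equivalent to an open subset of a Euclidean space.
\end{lem}

\begin{proof}
We claim that $H_j(X;J)=0$ for all $j>d$ and all $\Z A$-modules $J$. This
group is the direct limit of the groups $H_j(X_C;J)$ over the finite
subgroups $C$, so it suffices to treat these. If $J$ is a $\Q$-vector
space, they vanish because the universal covering $\tilde X$ is rationally
acyclic. If $pJ=0$, the transfer reduces us to a $p$-group $C$. Then $J$
has a finite filtration with trivial quotient modules, and the assumption
applies. Extensions and direct limits give the claim for torsion modules.
Torsion-free modules are handled by the sequence
$0\to J\to J\otimes\Q\to J\otimes\Q/\Z\to0$, and the general case follows.

We may assume that $X$ is a countable complex. By the claim, the cellular
chains of $\tilde X$ in degrees at least $d$ form a free resolution of
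$\operatorname{coker}\partial_{d+1}$, and this module is flat. Countably
presented flat modules have projective dimension at most $1$ \cite{La}.
Hence $H^j(X;J)=0$ for all $j>d+1$ and all $J$. By
\cite[Theorem E]{Wa}, $X$ is homotopy equivalent to a complex of dimension
at most $\max(3,d+1)$. Having countable homotopy groups, this complex is
equivalent to a countable subcomplex, and hence to a locally finite
polyhedron of finite dimension. Take an open regular neighborhood of a
proper embedding of this polyhedron.
\end{proof}

The next two statements are versions of Mazur's stable diffeomorphism
theorem \cite{Maz} and of the fiber smoothing theorem of Casson and
Gottlieb \cite{CG}; see also \cite{Me}. Our fibers are not of finite type,
so we include proofs.

\begin{lem}\label{mazur}
Let $Z,Z'\to S$ be smooth fiber bundles of the same dimension with stably
trivial vertical tangent bundles, and let $f:Z\to Z'$ be a fiber homotopy
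equivalence. For large $n$, the map $f\times\mathrm{id}$ is fiber
homotopic to a diffeomorphism $Z\times\R^n\to Z'\times\R^n$ over $S$.
\end{lem}

\begin{proof}
All homotopies and isotopies below are over $S$. We may assume that $f$ is
smooth. Choose a proper embedding $j:Z\to\R^m$ with $m>\dim Z$. Then
$(f,j)$ embeds $Z$ properly in $X=Z'\times\R^m$. The normal bundle is
stably trivial of rank $m$, hence trivial. So $Z$ has a fiberwise tubular
neighborhood $U\cong Z\times\R^m$. Embed $X$ in some $\R^{r-1}$. It
suffices to deform the inclusion $U\times\R^r\to X\times\R^r$ into a
diffeomorphism.

We claim that for compact sets $K\subset U\times\R^r$ and
$K'\subset X\times\R^r$ there is an isotopy $h_t$ of $X\times\R^r$,
starting at the identity and fixed on $K$, with
$h_1(K')\subset U\times\R^r$. Let $C$ and $C'$ be the projections of $K$
and $K'$ to $X$. It is enough to find $h_t$ fixed near $C\times0$ with
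$h_1(C'\times0)\subset U\times\R^r$, since we can then conjugate by a
dilation of $\R^r$.

The inclusion $U\subset X$ is a fiber homotopy equivalence of bundles.
Hence there is a smooth homotopy $\psi_t:X\to X$ from the identity to a
map into $U$, stationary on an open neighborhood $O$ of $C$. Choose a
smooth function $\chi:X\to[0,1]$ which is $0$ near $C$ and $1$ near
$X\setminus O$. Put $J(x)=\chi(x)(1,x)\in\R^r$.

First apply the isotopy $(x,v)\mapsto(x,v+tJ(x))$. Next consider the maps
$x\mapsto(\psi_t(x),J(x))$. They are injective immersions, because $J$
determines $\chi$, is an injective immersion where $\chi>0$, and $\psi_t$
is the identity where $\chi<1$. Only points with $\chi=1$ move. Extending
the vertical velocity field, we realize the motion of $C'$ by an ambient
isotopy with compact support in $\{v_1>1/2\}$. The two isotopies together
prove the claim.

Now take compact exhaustions $K_i$ of $U\times\R^r$ and $K_i'$ of
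$X\times\R^r$, with $K_0'$ empty. We construct diffeomorphisms $g_i$ of
$X\times\R^r$ with $g_i^{-1}(K_i')\subset U\times\R^r$, starting from the
identity. Apply the claim to $K_i\cup g_i^{-1}(K_i')$ and
$g_i^{-1}(K'_{i+1})$, and put $g_{i+1}=g_i\circ h_1^{-1}$. On each compact
subset of $U\times\R^r$, the maps $g_i$ and the isotopies between them are
eventually constant. The limit is an open embedding homotopic to the
inclusion, and its image contains every $K_i'$.
\end{proof}

\begin{prop}\label{extend}
Let $B$ be the manifold of Section \ref{secmain} and $E\to B$ a fibration.
Let $Z_0\to\partial B$ be a smooth bundle with trivial vertical tangent
bundle, and $Z_0\to E|_{\partial B}$ a fiber homotopy equivalence. For
some $n$, the bundle $Z_0\times\R^n$ extends to a smooth bundle $Z\to B$,
and its map to $E$ extends to a fiber homotopy equivalence $Z\to E$.
\end{prop}

\begin{proof}
We work on the handlebody, before the upper boundary is deleted. We extend
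first over all $2$-handles and then over all $3$-handles, keeping the
vertical tangent bundle stably trivial.

Let $Z'$ be the bundle constructed so far. Its fiber $F$ is stably
parallelizable. Over the disjoint union $\mathcal H$ of the next handles,
$E$ is equivalent to $\mathcal H\times F$. Over the attaching region $S$
we get an equivalence $Z'|_S\to S\times F$. After multiplying by a
Euclidean space, Lemma \ref{mazur} deforms it into a diffeomorphism, along
which we glue. The two maps to $E$ are fiber homotopic over $S$, so they
can be glued as well. The glued map is an equivalence on each fiber, hence
a fiber homotopy equivalence.

Finally, replace the glued bundle by the total space of a vector bundle of
large rank which is stably inverse to its vertical tangent bundle. This
restores stable triviality. Over $\partial B$ the vector bundle is stably
trivial of large rank, hence trivial.
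\end{proof}

The last lemma is an equivariant form of a theorem of del Hoyo \cite{dH},
and we follow his argument.

\begin{lem}\label{complete}
Let $G$ be a compact Lie group and $\rho:P\to W$ a smooth $G$-map which,
over a tube around each orbit, has the form
$G\times_{G_w}(\nu_w\times N_w)\to G\times_{G_w}\nu_w$. For every complete
invariant metric on $W$ there is a complete invariant metric on $P$ making
$\rho$ a Riemannian submersion.
\end{lem}

\begin{proof}
Call an invariant metric \emph{adapted} if it makes $\rho$ a Riemannian
submersion. This condition is convex in the dual metric, so adapted
metrics can be patched by invariant partitions of unity on $P$.

Choose a locally finite family of compact invariant sets $C_i$, each
contained in a tube, whose interiors cover $W$. Over the $i$-th tube, $P$
is associated to the principal bundle
$G\times\nu_w\to G\times_{G_w}\nu_w$. An invariant connection and a
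complete invariant metric on $N_w$ give an adapted metric $g_i$ there. A
smooth proper invariant function $N_w\to[0,\infty)$ with gradient of norm
at most $1$ gives an invariant function $f_i$, proper on
$\rho^{-1}(C_i)$, with $|df_i|_{g_i}\leq1$.

Enumerating the pairs $(i,n)$, choose inductively numbers $b_{i,n}\geq n$
such that the compact sets
$$S_{i,n}=\rho^{-1}(C_i)\cap\{b_{i,n}\leq f_i\leq b_{i,n}+1\}$$
are disjoint. They form a locally finite family, so there is an adapted
metric which equals $g_i$ on every $S_{i,n}$. Consider a curve of finite
length. Its projection converges in $W$, and so eventually stays in some
$C_i$. If the curve left every compact set, it would cross infinitely many
of the sets $S_{i,n}$. Each crossing has length at least $1$, so this is
impossible.
\end{proof}

\end{document}
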